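\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\pt}{\widehat{\otimes}_\pi}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary solution of Diestel's problem]{An elementary solution of Diestel's problem on the triple tensor product of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Causey, Galego and Samuel that $c_0\pt c_0\pt c_0$ does not embed isomorphically into $c_0\pt c_0$. Starting from the definition of the projective norm, it uses an explicit average over signs, Bessel's inequality, and the fact that a finite rank operator on $c_0$ has a nonzero kernel. It applies to both real and complex scalars.
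\end{abstract}

\maketitle

\section{Introduction}

Projective tensor products have been a basic tool of Banach space theory since the work of Grothendieck \cite{G}, but their geometry is hard to read off from that of the factors. This is already so for $c_0$. For example, Cabello S\'anchez, P\'erez-Garc\'ia and Villanueva \cite{CFPV} showed that $c_0\pt c_0$ contains uniformly complemented copies of the spaces $\ell_2^n$, and that the product of four copies of $c_0$ fails the uniform approximation property. They also recorded a question of Diestel \cite[p.~517]{CFPV}. We write $\pt^n c_0$ for the product of $n$ copies of $c_0$.

\begin{problem}\label{diestel}
Are the spaces $\pt^2c_0$ and $\pt^3c_0$ isomorphic?
\end{problem}

Causey, Galego and Samuel answered Problem \ref{diestel} negatively, in the following strong form.

\begin{theorem}[\cite{CGS}]\label{main}
There is no isomorphic embedding of $c_0\pt c_0\pt c_0$ into $c_0\pt c_0$.
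\end{theorem}

Their proof compares sums along the branches of weakly null trees in the two spaces. An upper bound of order $n^{1/2}$ in $\pt^2c_0$ is deduced by duality from an estimate of Dilworth and Kutzarova \cite{DK}. A lower bound of order $n^{1/2}\log n$ in $\pt^3c_0$ is deduced from the uniform boundedness of the Hilbert matrices on $\ell_2$. The same two ingredients give a result on the dual spaces in \cite{CGS2}. Later, Causey and Dilworth \cite{CD} proved a much more general theorem, which shows that $\pt^nc_0$ embeds into no quotient of $\pt^mc_0$ when $m<n$. They use Dvoretzky's theorem, cotype, the Szlenk index and weakly null trees of transfinite rank.

The purpose of this note is to prove Theorem \ref{main} without any of these tools. Two observations make this possible. First, the upper bound can be obtained in $\pt^2c_0$ itself, by writing the relevant tensor as an average of elementary tensors, so the dual space is not needed. Second, there are unit vectors $r_1,\dots,r_n\in c_0$ such that $\sum_{k=1}^n a_k\otimes r_k\otimes r_k$ has norm $n$ for \emph{every} choice of unit vectors $a_k$. We can therefore choose the $a_k$ by linear algebra, and neither trees nor weak convergence are needed.

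What we offer is this direct argument; the inequalities in it have known sources. Lemma \ref{riesz} is a dual form of a consequence of Khintchine's inequality, and compares with \cite[Proposition 2.3(v)]{CD}. The product in its proof is a device of Salem and Zygmund \cite{SZ}; see Blei \cite{B} for the use of Riesz products to represent tensors. Proposition \ref{upper} is a weak form of the upper estimate that \cite{CGS} derives from \cite{DK}. The tensors $r_k\otimes r_k$ go back to Varopoulos \cite{V}, and the bound for the trilinear form in Proposition \ref{lower} is an instance of \cite[Proposition 2.3(iii)]{CD}. The plan of contradicting an $n^{1/2}$ bound for successive blocks is that of \cite{CGS}. None of these results is assumed below.

The next section fixes the notation, outlines the argument and proves the upper bound. Section 3 contains the lower bound, and Section 4 combines the two.

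\section{Preliminaries}

We follow the notation of \cite{Ry}. Scalars are real or complex, $B_X$ is the closed unit ball of $X$, and $(e_m)$ is the unit vector basis of $c_0$. The space $X\pt Y$ is the completion of $X\otimes Y$ for the norm
$$\|u\|=\inf\Bigl\{\sum_j\|x_j\|\|y_j\| : u=\sum_j x_j\otimes y_j\Bigr\}.$$
Hence $B_{X\pt Y}$ is the closed convex hull of $\{x\otimes y: x\in B_X,\ y\in B_Y\}$, and a trilinear form of norm at most $1$ on $X\times Y\times Z$ defines a functional of norm at most $1$ on $X\pt Y\pt Z$.

Let $P_N$ be the projection of $c_0$ onto its first $N$ coordinates, with $P_0=0$, and let $Q_N=P_N\otimes P_N$. Each $Q_N$ is a finite rank contraction on $c_0\pt c_0$. Moreover $Q_Nu\to u$ for every elementary tensor $u$, and so for every $u\in c_0\pt c_0$. For fixed $n$, the symbol $\E$ denotes the average over the $2^n$ choices of signs $\ee=(\ee_1,\dots,\ee_n)\in\{-1,1\}^n$.

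The idea of the proof is as follows. In $\pt^2c_0$, a sum of $n$ unit vectors lying in successive blocks cut out by the $Q_N$ has norm at most $8\sqrt n$. Given an embedding of $\pt^3c_0$ into $\pt^2c_0$, we shall find $n$ unit vectors whose sum has norm $n$ and whose images almost lie in such blocks. We begin with the upper bound for elementary tensors.

\begin{lemma}\label{riesz}
Let $x_1,\dots,x_n,y_1,\dots,y_n\in B_{c_0}$. If the $x_k$ are disjointly supported, or if the $y_k$ are, then
$$\Bigl\|\sum_{k=1}^n x_k\otimes y_k\Bigr\|\leqslant 4\sqrt n.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that the $x_k$ are disjointly supported. Suppose first that the $y_k$ are real. With $i=\sqrt{-1}$, put
$$x_\ee=\sum_{k=1}^n\ee_kx_k,\qquad
y_\ee(j)=\operatorname{Im}\prod_{k=1}^n\Bigl(1+\frac{i\,\ee_k\,y_k(j)}{\sqrt n}\Bigr)\quad(j\in\nn).$$
Then $\|x_\ee\|\leqslant1$. The product tends to $1$ as $j\to\infty$, and its modulus is at most $(1+1/n)^{n/2}<2$. Thus $y_\ee\in c_0$ and $\|y_\ee\|\leqslant2$. Expanding the product gives $\E(\ee_ky_\ee)=y_k/\sqrt n$, and therefore
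$$\sum_{k=1}^nx_k\otimes y_k=\sqrt n\;\E(x_\ee\otimes y_\ee).$$
The right side has norm at most $2\sqrt n$. If the $y_k$ are complex, apply this to their real and imaginary parts.
\end{proof}

\begin{proposition}\label{upper}
If $0=N_0<N_1<\dots<N_n$ and $u_1,\dots,u_n\in B_{c_0\pt c_0}$, then
$$\Bigl\|\sum_{k=1}^n(Q_{N_k}-Q_{N_{k-1}})u_k\Bigr\|\leqslant8\sqrt n.$$
\end{proposition}

\begin{proof}
The left side is convex and continuous in each $u_k$, so we may assume that $u_k=x_k\otimes y_k$ with $x_k,y_k\in B_{c_0}$. With $D_k=P_{N_k}-P_{N_{k-1}}$, the sum is then
$$\sum_{k=1}^nD_kx_k\otimes P_{N_k}y_k+\sum_{k=1}^nP_{N_{k-1}}x_k\otimes D_ky_k,$$
and Lemma \ref{riesz} applies to each of these two sums.
\end{proof}

\section{The Rademacher system $(r_k)_{k=1}^n$ and the tensors $a_k\otimes r_k\otimes r_k$}

Fix $n$, and label the first $2^n$ coordinates of $c_0$ by the elements of $\{-1,1\}^n$. For $1\leqslant k\leqslant n$, let $r_k\in c_0$ be the unit vector equal to $\ee_k$ at the coordinate $\ee$, and to $0$ at all unlabelled coordinates. For $y\in c_0$ put $r_k^*(y)=\E(\ee_k\,y(\ee))$. The functions $\ee\mapsto\ee_k$ are orthonormal with respect to $\E$. Hence $r_k^*(r_l)=\delta_{kl}$, and Bessel's inequality gives
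\begin{equation}\label{bessel}
\sum_{k=1}^n|r_k^*(y)|^2\leqslant\E|y(\ee)|^2\leqslant\|y\|^2.
\end{equation}

\begin{proposition}\label{lower}
For all unit vectors $a_1,\dots,a_n\in c_0$,
$$\Bigl\|\sum_{k=1}^na_k\otimes r_k\otimes r_k\Bigr\|_{\pt^3c_0}=n.$$
\end{proposition}

\begin{proof}
The norm is at most $n$ by the triangle inequality. Choose norm one functionals $a_k^*$ with $a_k^*(a_k)=1$, and let
$$T(x,y,z)=\sum_{k=1}^na_k^*(x)\,r_k^*(y)\,r_k^*(z).$$
By the Cauchy--Schwarz inequality and \eqref{bessel}, $|T(x,y,z)|\leqslant\|x\|\|y\|\|z\|$. Since $T(a_k,r_k,r_k)=1$ for each $k$, the norm is at least $n$.
\end{proof}

\section{On embeddings of $c_0\pt c_0\pt c_0$}

It remains to join Propositions \ref{upper} and \ref{lower} by a gliding hump of $n$ steps.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $J:\pt^3c_0\to\pt^2c_0$ is an isomorphic embedding. After scaling, there is $c>0$ such that $c\|w\|\leqslant\|Jw\|\leqslant\|w\|$ for all $w$.

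Fix $n$, take $r_1,\dots,r_n$ as in Section 3, and set $N_0=0$. Let $1\leqslant k\leqslant n$ and suppose that $N_{k-1}$ has been chosen. The linear map
$$a\longmapsto Q_{N_{k-1}}J(a\otimes r_k\otimes r_k)\qquad(a\in c_0)$$
has finite rank, so it vanishes at some unit vector $a_k$. Put $u_k=J(a_k\otimes r_k\otimes r_k)$, and choose $N_k>N_{k-1}$ such that $\|u_k-Q_{N_k}u_k\|\leqslant1/n$.

Each $u_k$ has norm at most $1$. Since $Q_{N_{k-1}}u_k=0$, it lies within $1/n$ of $(Q_{N_k}-Q_{N_{k-1}})u_k$. By Propositions \ref{lower} and \ref{upper},
$$cn\leqslant\Bigl\|\sum_{k=1}^nu_k\Bigr\|\leqslant1+\Bigl\|\sum_{k=1}^n(Q_{N_k}-Q_{N_{k-1}})u_k\Bigr\|\leqslant1+8\sqrt n.$$
This is false for large $n$.
\end{proof}

We close with two further cases of the theorem of \cite{CD} that the same argument yields.

\begin{remark}
The only property of the first factor of $\pt^3c_0$ that we used is its infinite dimension. Thus $X\pt c_0\pt c_0$ does not embed into $c_0\pt c_0$ for any infinite dimensional Banach space $X$. In particular, no $\pt^dc_0$ with $d\geqslant3$ does.
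\end{remark}

\begin{remark}
To treat quotients, we replace kernels by differences, as in \cite{CGS2}. Let $q:\pt^2c_0\to Z$ be a quotient map, and suppose that $J:\pt^3c_0\to Z$ is linear with $c\|w\|\leqslant\|Jw\|\leqslant\|w\|/3$ for some $c>0$. At step $k$, choose $v_m\in\pt^2c_0$ with $\|v_m\|\leqslant1/2$ and $qv_m=J(e_m\otimes r_k\otimes r_k)$ for all $m\in\nn$. The sequence $(Q_{N_{k-1}}v_m)_m$ is bounded in a finite dimensional space. So there are $m\neq m'$ for which $u_k=v_m-v_{m'}$ satisfies $\|Q_{N_{k-1}}u_k\|\leqslant1/n$. Put $a_k=e_m-e_{m'}$, a unit vector, and choose $N_k$ as before. Then $cn\leqslant\|q\sum_ku_k\|\leqslant2+8\sqrt n$, which again fails for large $n$. Hence $\pt^3c_0$ embeds into no quotient of $\pt^2c_0$.
\end{remark}

\end{document}
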